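\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\let\leq=\leqslant
\let\geq=\geqslant

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{constr}[defn]{Construction}

\begin{document}

\title{A local Hopf algebra whose Jacobson radical is not nil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of positive characteristic. When $k$ is uncountable, a theorem of Amitsur says that every finitely generated $k$-algebra has nil Jacobson radical. We prove that a Hopf algebra structure does not allow this hypothesis on $k$ to be weakened: all finitely generated Hopf algebras over $k$ have nil Jacobson radical if and only if $k$ is uncountable. Over each finite or countably infinite $k$ we construct a restricted Lie algebra on two generators whose restricted enveloping algebra is a local ring with a maximal ideal that is not nil.
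\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Amitsur showed in \cite{Am56} that the Jacobson radical of a finitely generated algebra over an uncountable field is a nil ideal, and he raised the problem of whether the same holds over countable fields. Much of the interest in this problem comes from group algebras. A rational group algebra has no non-zero nil ideals, so it is semiprimitive exactly when its radical is nil. Semiprimitivity of group algebras in characteristic zero is known when the ground field contains a transcendental element \cite{Am59}, and there is a parallel theorem in characteristic $p$ for groups without $p$-torsion \cite{Pa62}. Over the prime fields both statements are open.

For general algebras Amitsur's problem has a negative answer, due to Beidar \cite{Be}. Smoktunowicz and Bartholdi \cite{SB} found finitely generated radical algebras of Gelfand--Kirillov dimension two that are not nil, and Gubarev \cite{Gu} has recently given finitely presented algebras with non-nil radical. None of these constructions provides a comultiplication. They therefore leave open the possibility that the radical of a group algebra is nil for a reason common to all finitely generated Hopf algebras, or at least to the cocommutative ones. We know of no earlier example, over any field, of a Hopf algebra whose Jacobson radical is not nil.

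Here we settle Amitsur's problem for Hopf algebras in positive characteristic. Theorem \ref{Main} states that over every \emph{countable} field $k$ of characteristic $p>0$, finite fields included, there is a restricted Lie algebra $L$ on two generators such that the Jacobson radical of the restricted enveloping algebra $u(L)$ is the \emph{whole augmentation ideal}, and this ideal is \emph{not nil}. For instance, when $k=\Fp$ we obtain a cocommutative Hopf algebra defined over the prime field which has just one simple module over $\overline{\mathbb{F}}_p$, but acquires further simple modules over $\Fp(t)$. The problem for group algebras themselves, and the problem for Hopf algebras in characteristic zero, are not decided here.

The Lie algebra $L$ lies in an infinitely iterated wreath product. Lie algebras of this kind were introduced by Petrogradsky \cite{Pe}, and developed by Shestakov and Zelmanov \cite{SZ} and by Bartholdi \cite{Ba}, in order to produce examples with nil $p$-map. The plan of listing the elements of a countable algebra and making them quasi-invertible one at a time is also familiar; see \cite{SB}. We add two ingredients. The first, Proposition \ref{Reflect}, says that invertibility in the entire enveloping algebra of a wreath product can be tested in a single matrix representation. The second, Lemmas \ref{Kill} and \ref{Survive}, is a supply of wreath recursions which can invert any prescribed linear pencil over $k$, while never inverting one fixed pencil over $k[t]$.

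\section{Background}

Throughout, $k$ is a field of characteristic $p>0$, and tensor products are taken over $k$. Associative algebras have an identity element, and \emph{countable} means finite or countably infinite.

\subsection{Radicals and linear pencils}

We write $J(R)$ for the Jacobson radical of a ring $R$, and refer to \cite{Lam} for the following facts. An ideal $I$ lies in $J(R)$ if and only if $1-a$ is a unit for all $a\in I$; in particular every nil ideal lies in $J(R)$. If $I\subseteq J(R)$, then a square matrix over $R$ is invertible as soon as it is invertible modulo $I$. If $\alpha$ and $\beta$ are matrices over $R$ of sizes $r\times s$ and $s\times r$, then
\begin{equation}\label{Swap}
1-\alpha\beta \text{ is invertible} \quad\Longleftrightarrow\quad 1-\beta\alpha \text{ is invertible},
\end{equation}
because $(1-\beta\alpha)^{-1}=1+\beta(1-\alpha\beta)^{-1}\alpha$.

The next lemma is a form of Higman's linearisation trick \cite{Hi}.

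\begin{lem}\label{Linear}
Let $H$ be a $k$-algebra generated by $x$ and $y$. Suppose that
\[1-X\otimes x-Y\otimes y\in M_s(k)\otimes H\]
is invertible for all $s\geq 1$ and all $X,Y\in M_s(k)$. Then the ideal generated by $x$ and $y$ lies in $J(H)$.
\end{lem}

\begin{proof}
Write an element of this ideal as $a=\sum_w c_w w$, where $c_w\in k$ and $w$ runs over the non-empty words in $x,y$ of length at most $d$. We use matrices over $H$ indexed by the words of length less than $d$, including the empty word. Let $N$ have entry $z$ in position $(zw,w)$ whenever $z\in\{x,y\}$ and $zw$ is an index, and let its other entries be zero. Let $\alpha$ be the standard basis column belonging to the empty word, and let $\beta$ be the row with entries $\beta_w=c_{xw}x+c_{yw}y$.

The matrix $N$ is nilpotent, and the entry of $(1-N)^{-1}\alpha$ in position $w$ is $w$. Thus $\beta(1-N)^{-1}\alpha=a$. The matrix
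\[1-N-\alpha\beta=(1-N)\bigl(1-(1-N)^{-1}\alpha\beta\bigr)\]
is invertible by hypothesis, so $1-a$ is invertible by \eqref{Swap}.
\end{proof}

\subsection{Restricted enveloping algebras}

We recall some standard material from \cite[Chapter 2]{SF}. The restricted enveloping algebra $u(\fr g)$ of a restricted Lie algebra $\fr g$ is the quotient of $U(\fr g)$ by the relations $z^p=z^{[p]}$, and it is enough to impose these for $z$ in a basis of $\fr g$. It is a cocommutative Hopf algebra in which the elements of $\fr g$ are primitive. Its augmentation ideal $u(\fr g)^+$ is generated by $\fr g$ and has codimension one. More generally, if $\fr n$ is a restricted ideal, then the kernel of $u(\fr g)\to u(\fr g/\fr n)$ is generated by $\fr n$.

By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in an ordered basis of $\fr g$, with all exponents less than $p$, form a basis of $u(\fr g)$. We call them \emph{PBW monomials}.

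\begin{lem}\label{Descend}
Let $\fr h$ be a restricted subalgebra of $\fr g$. A square matrix over $u(\fr h)$ which is invertible over $u(\fr g)$ is invertible over $u(\fr h)$.
\end{lem}

\begin{proof}
The PBW theorem gives a left $u(\fr h)$-linear retraction $u(\fr g)\to u(\fr h)$. Applied entrywise to the inverse matrix, it produces a right inverse over $u(\fr h)$. A right $u(\fr h)$-linear retraction produces a left inverse.
\end{proof}

We write $\fr f$ for the free restricted Lie algebra on two generators $x,y$, and we use the same letters for their images in any quotient of $\fr f$. The algebra $\fr f$ is graded by the positive integers with $\deg x=\deg y=1$. Its homogeneous components are finite dimensional, and the $p$-map multiplies the degree of a homogeneous element by $p$.

\subsection{Divided powers and wreath products}

Let $q>1$ be a power of $p$. The \emph{divided power algebra} $\cO_q$ is the commutative $k$-algebra with basis $e_0=1,e_1,\ldots,e_{q-1}$ and multiplication
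\[e_ie_j=\binom{i+j}{j}e_{i+j},\]
where $e_l=0$ unless $0\leq l<q$. We have $e_i^p=0$ for $i\geq1$. The map $\partial\colon e_i\mapsto e_{i-1}$ is a derivation of $\cO_q$ with $\partial^q=0$. Let $\fr t_q$ be the span of the derivations $\partial,\partial^p,\ldots,\partial^{q/p}$.

We identify $\End_k\cO_q$ with $M_q(k)$ by means of this basis, so that the matrix units $E_{ab}$ are indexed by $0\leq a,b<q$, and we let $\cO_q$ act on itself by multiplication. Then
\begin{equation}\label{Matrices}
\partial=\sum_{a=0}^{q-2}E_{a,a+1}\qquad\text{and}\qquad e_{q-1-i}=\sum_{j=0}^{i}(-1)^j\binom ij E_{q-1-i+j,\,j}
\end{equation}
for $0\leq i<q$. To see the second formula, note that $\binom{q-1-i+j}{j}$ is the coefficient of $T^j$ in $(1-T)^{i-q}$, and that this series equals $(1-T)^i(1-T^q)^{-1}$ in characteristic $p$.

For a restricted Lie algebra $\fr h$, the \emph{wreath product} is the subspace
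\[W_q(\fr h):=(\cO_q\otimes\fr h)\oplus(\fr t_q\otimes1)\ \subseteq\ \End_k\cO_q\otimes u(\fr h)=M_q(u(\fr h)).\]
For $f,f'\in\cO_q$, $h,h'\in\fr h$ and $D\in\fr t_q$ we have
\begin{gather*}
[f\otimes h,f'\otimes h']=ff'\otimes[h,h'],\qquad [D\otimes1,f\otimes h]=D(f)\otimes h,\\
(f\otimes h)^p=f^p\otimes h^{[p]}.
\end{gather*}
Since $\fr t_q$ is abelian and closed under $p$-th powers, Jacobson's formula for the $p$-th power of a sum shows that $W_q(\fr h)$ is a restricted Lie subalgebra of $M_q(u(\fr h))$. The inclusion extends to an algebra homomorphism
\[\Phi\colon u(W_q(\fr h))\longrightarrow M_q(u(\fr h)).\]
If $\fr n$ is a restricted ideal of $\fr h$, then the natural map $W_q(\fr h)\to W_q(\fr h/\fr n)$ has kernel $\cO_q\otimes\fr n$.

\section{Units in enveloping algebras of wreath products}

Let $\varepsilon\colon\cO_q\otimes\fr h\to\fr h$ be the restricted homomorphism that sends $e_0\otimes h$ to $h$ and kills $e_i\otimes h$ for $i\geq1$. We use the same letter for the induced map of restricted enveloping algebras. Everything in this section rests on the following count.

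\begin{lem}\label{NilKernel}
Let $\fr h$ be a quotient of $\fr f$. Then the kernel $I$ of the homomorphism $\varepsilon\colon u(\cO_q\otimes\fr h)\to u(\fr h)$ is a nil ideal.
\end{lem}

\begin{proof}
The ideal $I$ is generated by the elements $e_i\otimes h$ with $i\geq1$. It is therefore the image of the corresponding ideal for $\fr f$, and we may take $\fr h=\fr f$.

Let $v$ run over a homogeneous basis of $\fr f$. Give the basis element $e_i\otimes v$ of $\cO_q\otimes\fr f$ the \emph{weight} $i$ and the \emph{degree} $\deg v$. The bracket respects both gradings. The image of $e_i\otimes v$ under the $p$-map is zero if $i\geq1$, and is $e_0\otimes v^{[p]}$ if $i=0$. Hence both gradings pass to $u(\cO_q\otimes\fr f)$.

Let $a\in I$. All homogeneous components of $a$ have weight at least $1$, and degree at most $d$ for some $d\geq1$. So $a^n$ is a linear combination of PBW monomials of weight at least $n$ and degree at most $dn$. Let $C$ be the number of basis elements $e_i\otimes v$ of degree at most $2dq$; this is finite and independent of $n$. A PBW monomial of weight at least $n$ has at least $n/q$ factors, counted with multiplicity, and at most $pC$ of these have degree at most $2dq$. Its degree is therefore at least
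\[2dq\left(\frac nq-pC\right)=2dn-2dqpC.\]
This exceeds $dn$ when $n>2qpC$, and for such $n$ we get $a^n=0$.
\end{proof}

\begin{defn}
A ring homomorphism $\rho\colon R\to S$ \emph{detects invertibility} if every square matrix over $R$ whose image under $\rho$ is invertible is itself invertible.
\end{defn}

\begin{prop}\label{Reflect}
Let $\fr h$ be a quotient of $\fr f$, and let $L$ be a restricted subalgebra of $W_q(\fr h)$. Then the restriction $u(L)\to M_q(u(\fr h))$ of $\Phi$ detects invertibility.
\end{prop}

\begin{proof}
By Lemma \ref{Descend} we may take $L=W_q(\fr h)$. Put $U=u(L)$ and $B=u(\cO_q\otimes\fr h)$, and let $\delta\in U$ be the element $\partial\otimes1$ of $L$. The PBW monomials in $\partial,\partial^p,\ldots,\partial^{q/p}$ are exactly $1,\delta,\ldots,\delta^{q-1}$, so these elements form a basis of $U$ as a right $B$-module.

Through $\Phi$, the space $V=\cO_q\otimes u(\fr h)$ is a $(U,u(\fr h))$-bimodule. Let $v=e_{q-1}\otimes1$. Since $e_ie_{q-1}=0$ for $i\geq1$, we have $bv=v\varepsilon(b)$ for all $b\in\cO_q\otimes\fr h$, and hence for all $b\in B$. With $I=\ker\varepsilon$ as in Lemma \ref{NilKernel}, we obtain a map of bimodules
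\[U/UI=U\otimes_Bu(\fr h)\longrightarrow V,\qquad z+UI\longmapsto zv.\]
It takes $\delta^i$ to $e_{q-1-i}\otimes1$. So it takes a right $u(\fr h)$-basis to a right $u(\fr h)$-basis, and is an isomorphism.

Now let $\Lambda\in M_s(U)$ have invertible image under $\Phi$. Left multiplication by $\Lambda$ is an endomorphism of $U^s$, which is a free right $B$-module of finite rank. Modulo $I$ it becomes the action of $\Phi(\Lambda)$ on $V^s$, which is bijective. As $I\subseteq J(B)$ by Lemma \ref{NilKernel}, left multiplication by $\Lambda$ on $U^s$ is bijective. Surjectivity gives a matrix $\Lambda'$ with $\Lambda\Lambda'=1$. Then $\Lambda(\Lambda'\Lambda-1)=0$, and injectivity gives $\Lambda'\Lambda=1$.
\end{proof}

\begin{cor}\label{Tower}
Let $\psi_m\colon\fr f\to W_{q_m}(\fr f)$, for $m\geq0$, be any sequence of homomorphisms of restricted Lie algebras. Then there are quotients $L_m$ of $\fr f$ such that each $\psi_m$ induces an embedding $L_m\hookrightarrow W_{q_m}(L_{m+1})$. The resulting algebra homomorphisms
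\[\rho_m\colon u(L_m)\longrightarrow M_{q_m}(u(L_{m+1}))\]
detect invertibility.
\end{cor}

\begin{proof}
Define restricted ideals of $\fr f$, for all $m$ at once, by
\[\fr n_m^0=\fr f,\qquad \fr n_m^{j+1}=\psi_m^{-1}\bigl(\cO_{q_m}\otimes\fr n_{m+1}^{j}\bigr),\qquad \fr n_m=\bigcap_{j\geq0}\fr n_m^j.\]
Then $\fr n_m=\psi_m^{-1}(\cO_{q_m}\otimes\fr n_{m+1})$, which is the kernel of the composite map $\fr f\to W_{q_m}(\fr f/\fr n_{m+1})$. Take $L_m=\fr f/\fr n_m$ and apply Proposition \ref{Reflect}.
\end{proof}

A suitable choice of the maps $\psi_m$ will give the main result.

\begin{thm}\label{Main}
For a field $k$ of characteristic $p>0$, the following conditions are equivalent:
\be
\item every Hopf algebra over $k$ that is finitely generated as an algebra has nil Jacobson radical;
\item $J(u(L))$ is nil for every restricted Lie algebra $L$ over $k$ generated by two elements;
\item $k$ is uncountable.
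\ee
More precisely, if $k$ is countable, then there is a restricted Lie algebra $L$ over $k$, generated by two elements, such that $J(u(L))=u(L)^+$ and $u(L)^+$ is not nil.
\end{thm}

\begin{rmk}\label{Remarks}
\be
\item The implication (c) $\Rightarrow$ (a) is a special case of the theorem of Amitsur \cite{Am56} quoted in the introduction, and (a) $\Rightarrow$ (b) is immediate. It remains to prove the last assertion, which we do in Propositions \ref{Local} and \ref{NotNil}.
\item Countability of $k$ is used only in Construction \ref{Constr}.
\item The behaviour of the example under extension of the ground field is described in Corollary \ref{BaseChange}.
\ee
\end{rmk}

\section{Proof of Theorem \ref{Main}}

We first introduce a family of homomorphisms $\fr f\to W_q(\fr f)$, and prove three lemmas about their effect on linear pencils.

\begin{defn}\label{Subst}
A \emph{substitution} is a tuple $\sigma=(n,q,c,d)$, where $n\geq1$ is an integer, $q>2n$ is a power of $p$, and $c=(c_0,\ldots,c_n)$ and $d=(d_0,\ldots,d_n)$ lie in $k^{n+1}$. It determines a homomorphism $\psi_\sigma\colon\fr f\to W_q(\fr f)$ by
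\[\psi_\sigma(x)=\partial\otimes1,\qquad \psi_\sigma(y)=\sum_{i=0}^ne_{q-1-i}\otimes(c_ix+d_iy).\]
For elements $X,Y$ of a $k$-algebra and $0\leq i\leq n$, put
\[\Theta_i=\Theta_i(X,Y):=\sum_{j=0}^i(-1)^j\binom ijX^{q-1-n-i+j}\,Y\,X^{n-j}.\]
The exponents are non-negative, and $\Theta_i$ does not involve $c$ or $d$. We set
\[\sigma(X,Y):=\left(\sum_{i=0}^nc_i\Theta_i,\ \sum_{i=0}^nd_i\Theta_i\right).\]
We call $\sigma$ \emph{staggered} if, for some $i<n$, the first non-zero entry of $c$ is $c_i$ and the first non-zero entry of $d$ is $d_{i+1}$.
\end{defn}

\begin{lem}\label{Renorm}
Let $\sigma=(n,q,c,d)$ be a substitution. Let $X,Y$ be elements of a $k$-algebra $A$, let $x,y$ be elements of a $k$-algebra $H$, and write $(X',Y')=\sigma(X,Y)$. Consider the matrix
\[\widetilde\Lambda=1-X\otimes\partial\otimes1-\sum_{i=0}^nY\otimes e_{q-1-i}\otimes(c_ix+d_iy)\]
in $A\otimes M_q(k)\otimes H=M_q(A\otimes H)$, and the element
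\[\Lambda'=1-X'\otimes x-Y'\otimes y\in A\otimes H.\]
Then $\widetilde\Lambda$ is invertible if and only if $\Lambda'$ is invertible. In that case $(\Lambda')^{-1}$ is the $(n,n)$ entry of $\widetilde\Lambda^{-1}$.
\end{lem}

\begin{proof}
Write $\widetilde\Lambda=1-X\partial-Z$, where $Z$ is the sum over $i$. By \eqref{Matrices} and the inequality $q-1-n\geq n$, we have $Z_{ab}=0$ unless $a\geq n\geq b$.

The matrix $G=(1-X\partial)^{-1}$ is upper triangular, with $G_{ab}=X^{b-a}$ for $a\leq b$. Let $\gamma$ be its column with index $n$, and let $\lambda$ be its row with index $n$. Then $G_{ab}=\gamma_a\lambda_b$ whenever $a\leq n\leq b$. So if $\pi=E_{00}+\cdots+E_{nn}$, then
\begin{equation}\label{RankOne}
Z=Z\pi,\qquad \pi\gamma=\gamma,\qquad \pi GZ=\gamma\lambda Z.
\end{equation}
Using \eqref{Matrices} again, we find
\begin{align*}
\lambda Z\gamma&=\sum_{i=0}^n\sum_{j=0}^i(-1)^j\binom ijX^{(q-1-i+j)-n}\,Y\,X^{n-j}\otimes(c_ix+d_iy)\\
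&=X'\otimes x+Y'\otimes y.
\end{align*}
Now $G\widetilde\Lambda=1-GZ\pi$. By \eqref{Swap}, this is invertible if and only if $1-\pi GZ=1-\gamma\lambda Z$ is. By \eqref{Swap} once more, the latter holds if and only if $1-\lambda Z\gamma=\Lambda'$ is invertible.

Suppose that these conditions hold, and let $w$ be the column of $\widetilde\Lambda^{-1}$ with index $n$. Then $(1-GZ)w=\gamma$. Multiplying by $\pi$ and using \eqref{RankOne} gives
\[\pi w=\gamma(1+\lambda Zw).\]
Since $\gamma_n=1$, it follows that $w_n=1+\lambda Zw$ and $\pi w=\gamma w_n$. Therefore $w_n=1+\lambda Z\pi w=1+\lambda Z\gamma w_n$, which says that $\Lambda'w_n=1$.
\end{proof}

\begin{lem}\label{Kill}
For any $X,Y\in M_s(k)$ there is a staggered substitution $\sigma$ such that $\sigma(X,Y)=(0,0)$.
\end{lem}

\begin{proof}
Let $n=2s^2+1$, and let $q>2n$ be a power of $p$. Call an index $i\in\{0,\ldots,n\}$ \emph{redundant} if $\Theta_i$ lies in the $k$-span of the $\Theta_l$ with $i<l\leq n$. The matrices $\Theta_i$ whose indices are not redundant are linearly independent, so there are at most $s^2$ such indices. Consequently one of the $s^2+1$ pairs
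\[\{0,1\},\ \{2,3\},\ \ldots,\ \{n-1,n\}\]
consists of two redundant indices $i$ and $i+1$. Take for $c$ and $d$ the coefficients of the two corresponding linear relations among $\Theta_0,\ldots,\Theta_n$.
\end{proof}

We next describe pairs over a polynomial ring that no staggered substitution can annihilate. Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Let $\zeta\in\overline k$ be a primitive $\ell$-th root of unity, and put
\[C:=M_\ell(k(\zeta)).\]
This $k$-algebra embeds in $M_r(k)$ for some $r\leq6$. On the standard basis $(v_j)_{j\in\mathbb Z/\ell}$ of $k(\zeta)^\ell$, define $S,T\in C$ by $Sv_j=v_{j+1}$ and $Tv_j=\zeta^jv_j$. These are units, and $TS=\zeta ST$.

\begin{defn}
A pair $(X,Y)$ of elements of $C[t]$ is \emph{skew} if $X$ and $Y$ have positive degree in $t$, and their leading coefficients $\overline X$ and $\overline Y$ are units of $C$ satisfying $\overline Y\,\overline X=\zeta\,\overline X\,\overline Y$.
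\end{defn}

For example, the pair $(tS,tT)$ is skew.

\begin{lem}\label{Survive}
Let $(X,Y)$ be a skew pair and let $\sigma$ be a staggered substitution. Then $(X',Y')=\sigma(X,Y)$ is skew, and $\deg X'>\deg X$.
\end{lem}

\begin{proof}
Every term of $\Theta_i(X,Y)$ has degree at most
\[\nu_i:=(q-1-i)\deg X+\deg Y.\]
The coefficient of $t^{\nu_i}$ in $\Theta_i(X,Y)$ is
\[\sum_{j=0}^i(-1)^j\binom ij\zeta^{n-j}\,\overline X^{\,q-1-i}\,\overline Y=\zeta^{n-i}(\zeta-1)^i\,\overline X^{\,q-1-i}\,\overline Y,\]
which is a unit of $C$. So $\deg\Theta_i=\nu_i$, and $\nu_0>\nu_1>\cdots>\nu_n>\deg X$.

Let $c_i$ and $d_{i+1}$ be the first non-zero entries of $c$ and $d$. Then $\deg X'=\nu_i$ and $\deg Y'=\nu_{i+1}$. Put $V=\overline X^{\,q-2-i}\,\overline Y$. The leading coefficients of $X'$ and $Y'$ are non-zero $k(\zeta)$-multiples of $\overline XV$ and of $V$, respectively. As $V\overline X=\zeta\overline XV$, we have $V(\overline XV)=\zeta(\overline XV)V$. Thus $(X',Y')$ is skew.
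\end{proof}

\textbf{For the rest of this section the field $k$ is countable.}

\begin{constr}\label{Constr}
Let $A_1,A_2,\ldots$ be a list of all pairs of square matrices of equal size over $k$. Using Lemma \ref{Kill}, choose staggered substitutions $\sigma_1,\sigma_2,\ldots$ one after another, in such a way that
\begin{equation}\label{Diagonal}
\sigma_m\sigma_{m-1}\cdots\sigma_1(A_m)=(0,0)\qquad\text{for all }m\geq1.
\end{equation}
For $m\geq1$, let $q_m$ be the power of $p$ occurring in $\sigma_m$, and put $\psi_m=\psi_{\sigma_m}$. Let $q_0=p^3$, and define $\psi_0\colon\fr f\to W_{q_0}(\fr f)$ by
\[\psi_0(x)=\partial\otimes1+e_{q_0-1}\otimes x,\qquad\psi_0(y)=e_{q_0-1}\otimes y.\]
Let $L_m$ and $\rho_m$ be given by Corollary \ref{Tower}, and write $H_m=u(L_m)$.
\end{constr}

The Lie algebra of Theorem \ref{Main} will be $L=L_0$. For elements $X,Y$ of a $k$-algebra $A$, write
\[\Lambda_m(X,Y):=1-X\otimes x-Y\otimes y\in A\otimes H_m.\]
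When $m\geq1$, the image of $\Lambda_m(X,Y)$ under $1\otimes\rho_m$ is the matrix $\widetilde\Lambda$ of Lemma \ref{Renorm}, for $\sigma=\sigma_m$ and $H=H_{m+1}$. The element $\Lambda'$ of that lemma is then $\Lambda_{m+1}(\sigma_m(X,Y))$.

\begin{prop}\label{Local}
We have $J(H_1)=H_1^+$ and $J(H_0)=H_0^+$.
\end{prop}

\begin{proof}
Let $X,Y\in M_s(k)$ and $j\geq1$. If $\Lambda_{j+1}(\sigma_j(X,Y))$ is invertible, then so is $\Lambda_j(X,Y)$, by Lemma \ref{Renorm} and because $\rho_j$ detects invertibility. By \eqref{Diagonal} we have
\[\Lambda_{m+1}(\sigma_m\cdots\sigma_1(A_m))=1.\]
Applying the preceding observation for $j=m,m-1,\ldots,1$ shows that $\Lambda_1(A_m)$ is invertible. This holds for every $m$, so $H_1^+\subseteq J(H_1)$ by Lemma \ref{Linear}. Equality follows because $H_1^+$ has codimension one.

Now let $a\in H_0^+$. Modulo $H_1^+$, the matrix $\rho_0(a)$ is a polynomial in $\partial$ without constant term, and so it is nilpotent. Since $H_1^+=J(H_1)$, the matrix $1-\rho_0(a)$ is invertible. As $\rho_0$ detects invertibility, $1-a$ is a unit of $H_0$. Hence $J(H_0)=H_0^+$.
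\end{proof}

\begin{lem}\label{MatrixNotNil}
The element $b=S\otimes x+T\otimes y$ of $C\otimes H_1^+$ is not nilpotent.
\end{lem}

\begin{proof}
Define pairs in $C[t]$ by
\[(X_1,Y_1)=(tS,tT),\qquad(X_{m+1},Y_{m+1})=\sigma_m(X_m,Y_m).\]
By Lemma \ref{Survive} they are all skew, and $\deg X_m\geq m$.

Suppose that $b^N=0$, where $N\geq1$. We claim that, for every $m\geq1$, the element $\Lambda_m(X_m,Y_m)$ has an inverse in $C[t]\otimes H_m$ whose degree in $t$ is less than $N$. For $m=1$ this element is $1-tb$, with inverse $\sum_{j<N}t^jb^j$. Assume the claim for $m$. The homomorphism $1\otimes\rho_m$ does not raise the degree in $t$, so the image of $\Lambda_m(X_m,Y_m)$ has an inverse all of whose entries have degree less than $N$. By Lemma \ref{Renorm}, one of these entries is the inverse of $\Lambda_{m+1}(X_{m+1},Y_{m+1})$. This proves the claim.

Composing $\rho_m$ with the counit of $H_{m+1}$ gives an algebra homomorphism $H_m\to M_{q_m}(k)$ with $x\mapsto\partial$ and $y\mapsto0$. The claim therefore implies that all entries of $(1-X_m\partial)^{-1}$ have degree less than $N$. But the $(0,1)$ entry is $X_m$. Taking $m=N$ gives a contradiction.
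\end{proof}

The purpose of the extra map $\psi_0$ is to turn the matrix $b$ into a single element.

\begin{prop}\label{NotNil}
The ideal $H_0^+$ is not nil.
\end{prop}

\begin{proof}
Write $q=q_0$. By \eqref{Matrices}, the images of the generators of $H_0$ in $M_q(H_1)$ are
\[\xi:=\rho_0(x)=\sum_{i=0}^{q-2}E_{i,i+1}+xE_{q-1,0},\qquad\eta:=\rho_0(y)=yE_{q-1,0}.\]
Direct multiplication gives
\[\xi^q=x\cdot1\qquad\text{and}\qquad\xi^{q-1-i}\,\eta\,\xi^{j}=yE_{ij}\quad\text{for }0\leq i,j<q.\]
Products of these matrices yield $wE_{ij}$ for every word $w$ in $x,y$ that contains the letter $y$. Hence
\[M_q(\fr b)\subseteq\rho_0(H_0^+),\qquad\text{where }\fr b=H_1yH_1.\]

The embedding $L_1\hookrightarrow W_{q_1}(L_2)$ sends $x$ to $\partial\otimes1$, and $\partial^{q_1}=0$ on $\cO_{q_1}$. So $x^{q_1}=0$ in $H_1$, and therefore $(H_1^+)^{q_1}\subseteq\fr b$. In particular $b^{q_1}\in C\otimes\fr b$. Since $C$ embeds in $M_r(k)$ with $r\leq6<q$, we may regard $C\otimes\fr b$ as lying in the top left corner of $M_q(\fr b)$. Thus $b^{q_1}=\rho_0(a)$ for some $a\in H_0^+$. By Lemma \ref{MatrixNotNil}, the element $a$ is not nilpotent.
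\end{proof}

Together with Remark \ref{Remarks}(a), Propositions \ref{Local} and \ref{NotNil} prove Theorem \ref{Main}. \qed

\begin{cor}\label{BaseChange}
Let $H=u(L_0)$, and let $K$ be a field extension of $k$. The trivial module is the only simple $K\otimes H$-module if and only if $K$ is algebraic over $k$.
\end{cor}

\begin{proof}
The first condition means that $1-z$ is a unit for every $z\in K\otimes H^+$.

Suppose that $K/k$ is algebraic. To invert a given element $1-z$ we may assume that $K/k$ is finite. Left multiplication by $1-z$ is then an endomorphism of the free right $H$-module $K\otimes H$ of finite rank, and it is the identity modulo $H^+=J(H)$. It is therefore bijective, so $1-z$ is a unit.

Suppose instead that $t\in K$ is transcendental over $k$, and choose $a\in H^+$ which is not nilpotent. Assume that $1-ta$ is a unit of $K\otimes H$. Applying a $k(t)$-linear retraction $K\to k(t)$ to its inverse and clearing denominators, we obtain $g\in H[t]$ and $f=f_0+\cdots+f_dt^d\in k[t]$ with $f_d\neq0$, such that $(1-ta)g=f$. In $H[[t]]$ this reads $g=f\sum_{n\geq0}t^na^n$. Comparing coefficients of $t^n$ for large $n$ gives
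\[a^{n-d}\,(f_d+f_{d-1}a+\cdots+f_0a^d)=0.\]
The second factor is a unit because $a\in J(H)$. So $a$ is nilpotent, a contradiction.
\end{proof}

\section{Conclusions and outlook}

By Theorem \ref{Main}, a proof that group algebras over $\Fp$ have nil Jacobson radical would have to use more than their structure as cocommutative Hopf algebras. Our construction does not transfer directly to groups. Lemma \ref{NilKernel} depends on the fact that $\cO_q$, the coordinate ring of an infinitesimal group scheme, is local. For a wreath product of groups this ring is replaced by a product of copies of $k$, and the map $\varepsilon$ by a projection $k[G^q]\to k[G]$. The kernel of that projection contains a copy of the augmentation ideal of $k[G]$, so there is no reason for it to be nil.

Two questions lie between our theorem and the problem for group algebras. Is there a finitely generated Hopf algebra in characteristic zero whose radical is not nil? And is there a restricted enveloping algebra with non-zero Jacobson radical but with no non-zero nil ideals at all?

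\end{document}
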